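\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}\!\left({#1}\right)}}
\newcommand{\occ}{\ensuremath{\mathrm{occ}}}

\begin{document}

\title{Simpler Approximate Pattern Matching in Compressed Repetitive Texts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the problem of searching a compressed, highly repetitive string for
approximate matches to a pattern.  Gagie, Gawrychowski, Hoobin and Puglisi (2011)
proved that a string of length $n$ with $z$ phrases in its LZ77 parse can be
stored in $\Oh{z \log n}$ words so that the \occ\ matches within edit distance
$k$ of a pattern of length $m$ can be found in
$\Oh{z \min (m k + m, k^4 + m) + \occ}$ time.  Their proof builds a random-access
data structure and then adds bookmarks to it.  In this paper we give a short proof
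that needs no random access, bookmarks or grammars: we store two pointers per
phrase for each power of two, and recover the text around the phrase boundaries by
copying from left to right.  We also show that, combined with word packing and a
theorem of Rytter, the same idea reduces the space to $\Oh{z}$ words.
\end{abstract}

\section{Introduction} \label{sec:intro}

Genomes from one species, like successive versions of one document, consist mostly
of copies of each other.  LZ77~\cite{ZL77} compresses such collections very well,
and we would like to search them in time that depends on their compressed size.
Because of mutations and sequencing errors, the searches must usually tolerate a
few edits.  We are thus given a string $s$ of length $n$ whose LZ77 parse has $z$
phrases, and asked to store it so that later, given a pattern $p$ of length $m$ and
a threshold $k$, we can locate the substrings within edit distance $k$ of $p$.  As
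is standard (see, e.g.,~\cite{BFG09}), these are reported by their end positions: a
\emph{match} is a position of $s$ at which such a substring ends, and \occ\ is the
number of matches.

Farach and Thorup~\cite{FT98} observed that the leftmost occurrence of a substring
always touches a phrase boundary, and K\"arkk\"ainen and Ukkonen~\cite{KU96} showed
how the occurrences away from the boundaries can be deduced from those that touch
them.  Bille, Fagerberg and G{\o}rtz~\cite{BFG09} solved approximate matching for
LZ78 by searching only a window of $\Oh{m}$ characters around each boundary.  With
LZ77 the difficulty is to obtain those windows.  Rytter~\cite{Ryt03} showed how to
turn the parse into a balanced grammar of size $\Oh{z \log n}$, but extracting the
windows from it costs an extra $\Oh{\log n}$ time each.  Gagie, Gawrychowski,
Hoobin and Puglisi~\cite[Theorem~3]{GGHP11} removed this overhead, obtaining
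$\Oh{z \min (m k + m, k^4 + m) + \occ}$ query time with $\Oh{z \log n}$ words.
They define a hierarchy of overlapping blocks called the block graph, bound its
size, give and analyze a recursive extraction procedure for it, and finally add
bookmarks from which extraction takes linear time.

Bookmarks were later added to balanced grammars by Gagie, Gawrychowski,
K\"arkk\"ainen, Nekrich and Puglisi~\cite{GGKNP12} and to arbitrary grammars by
Cording, Gawrychowski and Weimann~\cite{CGW16}, and either result gives another
proof of the theorem.  The shortest argument we can assemble from these papers
stores the $\log n$ characters on each side of each boundary verbatim and, for
longer patterns, lets $m$ absorb the cost of random access.  It still needs a
balanced grammar or a block graph underneath, however, and that is where most of
the work lies.

The closest work to ours concerns the string formed by the characters near phrase
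boundaries.  Gagie et al.~\cite{GGKNP12} noticed that, when ``near'' means within
distance $\log n$, this string has an LZ77 parse with $\Oh{z}$ phrases; they used
that parse as input to Rytter's construction.  Bille, Ettienne, Gagie, G{\o}rtz and
Prezza~\cite{BEGGP20} proved the same for every distance and showed how to compute
such a parse with mergeable dictionaries.  Applied to approximate matching, their
method adds $\Oh{z \log (n / z)}$ to the query time.

\paragraph{Our Contribution.}  We observe that this one fact can replace the whole
random-access layer.  A query needs \emph{all} the windows, so there is no reason
to extract them separately: each can be copied from the ones before it.  The
instructions for copying take $\Oh{z}$ words, so we can afford to store them for
every power-of-two window size.  The result is a proof of the theorem
of~\cite{GGHP11}, with the same deterministic worst-case bounds, whose only outside
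ingredients are the algorithms for uncompressed text that give the bound its form.
Our Lemma~\ref{lem:leftmost} is a version of Farach and Thorup's observation and
Lemma~\ref{lem:table} is a version of the fact from~\cite{GGKNP12,BEGGP20}; we
prove both from scratch.  The windows are those of~\cite{BFG09} and the order in
which we report matches is that of~\cite{GGHP11}.

In Section~\ref{sec:tables} we describe the data structure, and in
Section~\ref{sec:matching} we show how to search with it, which completes the
proof.  In Section~\ref{sec:linear}, which is not needed for that proof, we reduce
the space to $\Oh{z}$ words without changing the query time.  As far as we know,
this last bound is new.

\section{Window tables} \label{sec:tables}

We work in the word RAM with $\Theta (\log n)$-bit words, each of which can hold a
position or a character, and we assume $n \geq 2$ and $m \geq 1$.  Let
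$s [a_i..b_i]$ be the $i$th phrase.  As in~\cite{GGHP11}, the parse has no
self-references.  All we need to know about it is that each phrase either is a
single character, which we store explicitly, or is \emph{copied}: it equals its
source $s [a_i - d_i..b_i - d_i]$, where $b_i - d_i < a_i$.

Fix an integer $L \geq 1$.  Let the \emph{head} $v_i$ of the $i$th phrase be its
first $L$ characters, or the whole phrase if it is shorter.  Let $u_i$ be the $L$
characters preceding the phrase, or all the preceding characters if there are
fewer.  We call $w_i = u_i v_i$ the $i$th \emph{window}.  For a position $j$ in the
$i$th phrase there are two possibilities:
\begin{enumerate}
\item[(A)] $j$ is in the head, and then every substring of length at most $L$
  ending at $j$ lies in $w_i$;
\item[(B)] $a_i + L \leq j \leq b_i$, and then the $L$ characters ending at $j$ lie
  inside a copied phrase, so they equal the $L$ characters ending at $j - d_i$.
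\end{enumerate}

\begin{lemma} \label{lem:leftmost}
Every non-empty substring of $s [1..b_i]$ of length at most $L$ occurs in one of
$w_1, \ldots, w_i$.
\end{lemma}

\begin{proof}
Its leftmost occurrence ends in one of the first $i$ phrases.  Case (B) would give
an occurrence further left, so case (A) applies.
\end{proof}

\begin{lemma} \label{lem:table}
For every $L$ there is an $\Oh{z}$-word table from which we can write out
$w_1, \ldots, w_z$ in $\Oh{z L}$ time.
\end{lemma}

\begin{proof}
The string $u_1$ is empty and $v_1$ is a single character.  For $i > 1$, the string
$u_i$ is a substring of $s [1..b_{i - 1}]$; so is $v_i$ if the phrase is copied,
because it is a prefix of the source.  Both have length at most $L$.  By
Lemma~\ref{lem:leftmost}, therefore, each of them is an explicitly stored character
or occurs in one of $w_1, \ldots, w_{i - 1}$.  The table records that character, or
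a pointer to that occurrence (a window number, an offset and a length).  We write
out the windows in order, filling each with two copies of at most $L$ characters.
\end{proof}

For example, the Fibonacci string
$\mathsf{a|b|a|aba|baaba|ababaaba|ba}$, shown with its phrase boundaries, has the
following windows when $L = 4$:
\begin{center}
\begin{tabular}{c|ccccccc}
$i$   & 1 & 2 & 3 & 4 & 5 & 6 & 7 \\ \hline
$u_i$ &   & \textsf{a} & \textsf{ab} & \textsf{aba} & \textsf{aaba} & \textsf{aaba} & \textsf{aaba} \\
$v_i$ & \textsf{a} & \textsf{b} & \textsf{a} & \textsf{aba} & \textsf{baab} & \textsf{abab} & \textsf{ba}
\end{tabular}
\end{center}
The table can describe $w_6$ as $w_4 [3..6] = \mathsf{aaba}$ followed by
$w_5 [2..5] = \mathsf{abab}$.

Our data structure consists of the parse, a list of the copied phrases sorted by
the starting positions $a_i - d_i$ of their sources, and the tables for
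$L = 1, 2, 4, \ldots, 2^{\lceil \log_2 2 n \rceil}$.  It takes $\Oh{z \log n}$
words.

\section{Approximate pattern matching with window tables} \label{sec:matching}

In an uncompressed text of length $t$, Landau and Vishkin's algorithm~\cite{LV89}
finds all the matches in $\Oh{(t + m) (k + 1)}$ time, and Cole and
Hariharan's~\cite{CH02} finds them in $\Oh{t k^4 / m + t + m}$ time.  When
$t = \Oh{m}$, the faster of the two takes $\Oh{\min (m k + m, k^4 + m)}$
time.\footnote{An algorithm that reports starting positions reports end positions
when run on the reversed strings.  We can sort its output in $\Oh{t}$ time by
marking the positions in an array.}

Given $p$ and $k$, we let $L$ be the smallest power of two with $L \geq m + k$, so
$L < 4 m$, and write out the windows for $L$.  We then build a list of the matches
in increasing order, performing two steps for each $i = 1, \ldots, z$:
\begin{enumerate}
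\item Search $w_i$ with the faster uncompressed algorithm and append, as positions
  in $s$, the matches that fall in the head $v_i$.
\item If the phrase is copied, then start at the first entry of the list that is at
  least $a_i - d_i + L$, if there is one, and walk forward, appending $j + d_i$ for
  each entry $j$, until the list ends or an entry exceeds $b_i - d_i$.
\end{enumerate}
To find where to start in Step~2 without searching, we use the sorted list of
copied phrases as a queue.  Whenever we append a position $j$, we remove from the
front of the queue every phrase $h$ with $a_h - d_h + L \leq j$ and give it a
pointer to the new entry.  Thus, at all times, phrase $h$ points to the first entry
that is at least $a_h - d_h + L$, or has no pointer if there is no such entry.

\begin{theorem}[\cite{GGHP11}] \label{thm:main}
A string of length $n$ with $z$ phrases in its LZ77 parse has an
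$\Oh{z \log n}$-word representation from which, for any pattern of length
$m \leq n$ and any threshold $k \leq m$, all \occ\ matches can be reported in
$\Oh{z \min (m k + m, k^4 + m) + \occ}$ time.
\end{theorem}

\begin{proof}
Assume by induction that, when we reach the $i$th phrase, the list holds exactly
the matches before $a_i$, in order.  A string within edit distance $k$ of $p$ has
length at most $m + k \leq L$.  Hence, by (A), Step~1 appends exactly the matches
in the head.  By (B), a position $j$ with $a_i + L \leq j \leq b_i$ is a match if
and only if $j - d_i$ is.  The phrase's remaining matches are therefore those in
$[a_i - d_i + L..b_i - d_i]$ shifted by $d_i$.  Since $b_i - d_i < a_i$, the
matches in that interval are already in the list, and they are the ones Step~2
copies.  This completes the induction.

Writing out the windows takes $\Oh{z m}$ time by Lemma~\ref{lem:table}.  Each has
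length less than $8 m$, so searching them takes $\Oh{z \min (m k + m, k^4 + m)}$
time.  Step~2 reads at most one more entry than it appends, each match is appended
once and each phrase leaves the queue at most once, so everything else takes
$\Oh{z + \occ}$ time.
\end{proof}

Note that anything else the uncompressed algorithm tells us about the substrings
ending at a match, such as their lengths or their distances from $p$, is determined
by the same $L$ characters.  We can carry it along in Step~2 by copying a pointer.

The bounds we quoted from~\cite{LV89,CH02} presume that suffix trees can be built
in linear time, which is true when the characters are integers bounded by
$\Oh{m}$~\cite{Far97}.  We can always arrange this before writing out the windows.
For each of the at most $z$ explicitly stored characters $c$, we scan $p$ and
rename $c$, both in the table and in $p$, to the position of its first occurrence
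in $p$, or to 0 if it does not occur.  Any remaining characters of $p$ are renamed
to $m + 1$.  This takes $\Oh{z m}$ time.  It does not change which characters of
$s$ equal which characters of $p$, so it does not change the matches.

\section{Representation in linear space} \label{sec:linear}

The renaming above has a second use: short patterns give small alphabets, and over
a small alphabet we can copy many characters at once.  One table then serves all
short patterns.  For long patterns we have time to build a grammar during the
query.  (Separating the two cases at length $\log n$ is an idea
from~\cite{GGKNP12}, and packing the characters near boundaries into words is one
from~\cite{BEGGP20}.)

We use Rytter's theorem~\cite{Ryt03} that, given the parse, in $\Oh{z \log n}$ time
we can build a grammar in Chomsky normal form that generates only $s$ and whose
parse tree has height $\Oh{\log n}$.  Once each rule is labelled with the length of
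its expansion, we can extract any substring of length $\ell$ in
$\Oh{\log n + \ell}$ time by traversing the paths to its two ends and the subtrees
between them.

\begin{theorem} \label{thm:linear}
Theorem~\ref{thm:main} holds with a representation of $\Oh{z}$ words.
\end{theorem}

\begin{proof}
Let $\lambda = \lceil \log_2 n \rceil$.  We store the parse, the sorted list of
copied phrases, and only the table for $\lambda$.  The search in
Section~\ref{sec:matching} does not require $L$ to be a power of two, so it
suffices to produce the windows for $L = m + k$ in $\Oh{z m}$ time.

If $L > \lambda$, then we build Rytter's grammar, rename its terminals, and extract
the windows from it.  This takes $\Oh{z (\log n + L)} = \Oh{z m}$ time.

If $L \leq \lambda$, then we rename the characters so that each takes
$\beta = \lceil \log_2 (m + 2) \rceil$ bits, and write out the windows for
$\lambda$ in packed form.  Each occupies at most $2 \lambda \beta$ bits, or
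$\Oh{\beta}$ words.  Each of its two parts is a single character or a range of bits
in an earlier window, which we can copy with shifts and masks in $\Oh{\beta}$ time.
We thus use $\Oh{z \beta} = \Oh{z m}$ time in all.  The $i$th window for $L$ is a
substring of the $i$th window for $\lambda$, at an offset determined by $a_i$, and
we unpack it in $\Oh{L}$ time.
\end{proof}

\section{Conclusions} \label{sec:conclusions}

We have shown that the bounds of~\cite{GGHP11} for approximate pattern matching
follow from left-to-right copying, applied once to the windows and once to the
matches.  Since the uncompressed algorithm is a black box, improvements to it carry
over.  For example, Kociumaka's recent algorithm~\cite{Koc26} searches a window in
$\Oh{m + k^3 \log^2 (k + 2)}$ time, which gives
$\Oh{z (m + k^3 \log^2 (k + 2)) + \occ}$ query time in both theorems.

The block graph still does more than our tables.  It supports extracting arbitrary
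substrings, a separate result of~\cite{GGHP11} that Theorem~\ref{thm:main} does not
need; we can add this within $\Oh{z \log n}$ words by also keeping Rytter's
grammar.  It also allows the windows to be extracted one at a time, whereas our
queries hold them all in $\Oh{z m + \occ}$ words of working space.  It would be
interesting to know whether that working space can be reduced while keeping the
bounds of Theorem~\ref{thm:linear}.

\end{document}
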